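\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimC}{\dim_{\mathrm{C}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The conformal dimension of graphs of prevalent continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the graph of a prevalent continuous function on $[0,1]$ has conformal dimension 2, so that every quasisymmetric image of the graph has Hausdorff dimension at least 2. More generally, for any uncountable compact metric space $X$, the graph of a prevalent continuous map $X \to \R^n$ has conformal dimension $\dimH X+n$, and this holds simultaneously for all H\"older perturbations of the map. This strengthens theorems of Fraser and Hyde and of Balka, Darji and Elekes. We also give a sharp version for gauge functions and an application to the horizon problem.
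\end{abstract}

\section{Introduction}

We study how far the dimension of the graph of a prevalent continuous function can be lowered by a quasisymmetric map. For a compact metric space $(X,\rho)$ and $n \in \N$ let
\[
C(X,\R^n) = \{ f: X \to \R^n \mid f \text{ is continuous}\},
\]
with the supremum norm $\|\cdot\|_\infty$, and abbreviate $C([0,1]^d,\R)$ to $C[0,1]^d$. The graph of $f \in C(X,\R^n)$ is
\[
G_f = \big\{ (x,f(x)) \mid x \in X \big\} \subset X \times \R^n.
\]
Throughout, $|\cdot|$ is the maximum norm on Euclidean space, and $X\times\R^n$ carries the maximum of the two metrics, again denoted by $\rho$. A bi-Lipschitz change of these metrics affects none of our results.

\subsection{Distorting the graph of a generic function}

Fraser and Hyde \cite{FH} proved that a prevalent $f \in C[0,1]$ satisfies $\dimH G_f = 2$, where $\dimH$ is Hausdorff dimension. The number 2 cannot be increased, but planar sets of dimension 2 differ greatly in how stable their dimension is. No quasisymmetric map lowers the dimension of a square, whereas some graphs of dimension 2 can be mapped quasisymmetrically onto spaces of dimension 1. This leads to the question:
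\begin{equation} \label{question}
\text{Can a quasisymmetry lower the dimension of a generic graph?}
\end{equation}
We will show that for prevalent functions the answer is no, for every uncountable compact domain and every target $\R^n$.

\subsection{Prevalence}

Prevalence is a substitute for `Lebesgue almost every' in infinite dimensional spaces. It is due to Christensen \cite{Chr} and to Hunt, Sauer and Yorke \cite{HSY}.

\begin{defn}
A Borel subset $\mathcal{A}$ of a separable Banach space $V$ is \emph{prevalent} if there is a compactly supported Borel probability measure $\mu$ on $V$ such that $\mu\big(V \setminus (\mathcal{A}+f)\big)=0$ for every $f \in V$. Any set containing a prevalent Borel set is also called prevalent.
\end{defn}

We say that $\mu$ \emph{witnesses} the prevalence of $\mathcal{A}$. We will use the fact that a countable intersection of prevalent sets is prevalent \cite{Chr, HSY}.

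\subsection{Conformal dimension}

\begin{defn}
A homeomorphism $\Phi: (E,\rho) \to (Y,\rho_Y)$ between metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta:[0,\infty)\to[0,\infty)$ such that
\[
\rho(z,z') \leq t\, \rho(z,z'') \quad \Longrightarrow \quad \rho_Y\big(\Phi(z),\Phi(z')\big) \leq \eta(t)\, \rho_Y\big(\Phi(z),\Phi(z'')\big)
\]
for all $z,z',z'' \in E$ and $t>0$. The \emph{conformal dimension} $\dimC E$ is the infimum of $\dimH Y$ over all metric spaces $Y$ which are quasisymmetric images of $E$.
\end{defn}

This notion goes back to Pansu \cite{Pan}, and \cite{MT} is a general reference. We always have $\dimC E \leq \dimH E$, and $E$ is called \emph{minimal} when equality holds. If $X \times [-L,L]^n$ contains $G_f$, then a cover of $X$ yields a cover of $G_f$ in the obvious way, and so
\begin{equation} \label{upper}
\dimC G_f \leq \dimH G_f \leq \dimH X + n \qquad \text{for every } f \in C(X,\R^n).
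\end{equation}

\subsection{History}

Mauldin and Williams \cite{MW} showed that a Baire typical $f \in C[0,1]$ has $\dimH G_f=1$. Since $G_f$ is an arc, it then has $\dimC G_f = 1$ as well. On the prevalent side, McClure \cite{McC} showed that the packing dimension of the graph is 2, and Fraser and Hyde \cite{FH} showed that the Hausdorff dimension is $d+1$ in $C[0,1]^d$. Bayart and Heurteaux \cite{BH} extended this to compact Euclidean domains of positive dimension. The most general form of the theorem is the following.

\begin{thm}[Balka, Darji and Elekes \cite{BDE}] \label{BDEthm}
Let $X$ be an uncountable compact metric space. A prevalent $f \in C(X,\R^n)$ satisfies $\dimH G_f = \dimH X+n$.
\end{thm}

In \cite{BDE} this is deduced from the existence of many large fibres, which develops a theorem of Dougherty \cite{Dou}. That paper also contains refinements for generalised Hausdorff measures, answering a question from \cite{FH}. Balka \cite{Bal} gave a shorter proof of Theorem \ref{BDEthm} and treated the box and packing dimensions.

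The standard examples of minimal sets are products $Z \times [0,1]$ with $Z \subset \R^d$ compact, see \cite{Tys, BT}. Their minimality comes from the family of vertical segments which they contain. A graph contains no vertical segment, but Hakobyan \cite{Hak} showed that suitable Cantor sets can take the place of curves. Using this idea, Binder, Hakobyan and Li \cite{BHL} proved minimality for Bedford--McMullen carpets with uniform fibres and for the graph of Brownian motion, and constructed individual minimal graphs of each dimension in $[1,2]$. They conjectured that a graph with sufficiently many large level sets must be minimal. Romney \cite{Rom} disproved this, and also obtained the following.

\begin{thm}[Romney \cite{Rom}] \label{romney}
There exists $f \in C[0,1]$ with $\dimH G_f = 2$ and $\dimC G_f=1$.
\end{thm}

Thus question (\ref{question}) is not settled by knowing the Hausdorff dimension of a prevalent graph, nor by a general principle about large level sets. We are not aware of any earlier result on the conformal dimension of prevalent graphs.

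\section{Results}

\subsection{Prevalent conformal dimension}

The following is our main theorem.

\begin{thm} \label{main}
Let $X$ be an uncountable compact metric space, let $n \in \N$ and let $\mathcal{U}$ be a $\sigma$-compact subset of $C(X,\R^n)$. Then
\[
\big\{ f \in C(X,\R^n) \mid \dimC G_{f+u} = \dimH X + n \text{ for all } u \in \mathcal{U} \big\}
\]
is a prevalent subset of $C(X,\R^n)$. In particular, the graph of a prevalent $f$ is minimal.
\end{thm}

The proof is given in Section \ref{mainproof}. We make no doubling assumption on $X$, and $\dimH X$ may be zero or infinite. By (\ref{upper}), the case $\mathcal{U}=\{0\}$ already contains Theorem \ref{BDEthm}, and Theorem \ref{romney} shows that its conclusion is strictly stronger. In the setting of \cite{FH} we obtain the following.

\begin{cor}
A prevalent $f \in C[0,1]$ satisfies $\dimC G_f = 2$. Moreover,
\[
\dimH \Phi(G_{f+u}) \geq 2
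\]
for every H\"older function $u$, of any exponent, and every quasisymmetric map $\Phi$ from $G_{f+u}$ onto a metric space.
\end{cor}

\begin{proof}
By the Arzel\`a--Ascoli theorem the H\"older functions form a $\sigma$-compact subset of $C[0,1]$, so Theorem \ref{main} applies.
\end{proof}

A single prevalent set serves for the uncountably many choices of $u$ and $\Phi$, which may therefore depend on $f$. Some restriction on $u$ is needed, as $u=-f$ shows.

Our random perturbations are far from H\"older continuous, so the method leaves open the corresponding problem in H\"older spaces.

\begin{ques}
Let $0<\alpha<1$. Does the graph of a prevalent $\alpha$-H\"older function on $[0,1]$ have conformal dimension $2-\alpha$?
\end{ques}

\subsection{Gauge functions}

A \emph{gauge function} is a continuous non-decreasing function $h:[0,\infty)\to[0,\infty)$ which vanishes precisely at 0, and $\mathcal{H}^h$ denotes the associated Hausdorff measure. A function $g$ is \emph{doubling} if $g(2r)/g(r)$ is bounded for $r>0$. For Euclidean domains we can identify the size of the quasisymmetric images much more precisely.

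\begin{thm} \label{gauge}
Let $X \subset \R^d$ be compact, let $g$ be a doubling gauge function with $\mathcal{H}^g(X)>0$, and let $h$ be a gauge function such that
\begin{equation} \label{gaugecond}
\lim_{r \to 0} \frac{h(r)}{r^n g(r)} = \infty.
\end{equation}
Let $\mathcal{U} \subset C(X,\R^n)$ be $\sigma$-compact. For a prevalent $f \in C(X,\R^n)$ and all $u \in \mathcal{U}$, every quasisymmetric image of $G_{f+u}$ has non-$\sigma$-finite $\mathcal{H}^h$-measure.
\end{thm}

This is proved in Section \ref{gaugeproof}. For undistorted graphs, results of this kind originate in \cite{BDE}.

When $X=[0,1]^d$ and $g(r)=r^d$, condition (\ref{gaugecond}) is necessary as well as sufficient. Indeed, every graph is a compact Lebesgue null subset of $\R^{d+n}$, and so it meets $o(r^{-d-n})$ cubes of the grid of side $r$. Hence $\mathcal{H}^h(G_f)=0$ for all $f$ whenever $\liminf_{r\to0} h(r)/r^{d+n}<\infty$.

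\subsection{The horizon problem}

The \emph{horizon} of $f \in C[0,1]^2$ is the function $H(f)\in C[0,1]$ given by $H(f)(x) = \max_y f(x,y)$. A prevalent surface has dimension one more than its horizon, both for box dimension \cite{FF} and for Hausdorff dimension \cite{FH}. The same is true for conformal dimension.

\begin{thm} \label{horizon}
The set
\[
\big\{ f \in C[0,1]^2 \mid \dimC G_f = 3 \text{ and } \dimC G_{H(f)} = 2 \big\}
\]
is a prevalent subset of $C[0,1]^2$.
\end{thm}

The proof is in Section \ref{horizonproof}.

\section{Preliminary results and notation}

The proofs have two parts. We first show that, after adding a random function to an arbitrary $f$, the graph almost surely contains a carpet-like set whose horizontal fibres are all large. We then show that no quasisymmetric image of such a set is small. This section introduces the objects involved.

\subsection{Results from metric geometry}

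A bounded metric space $E$ with more than one point is \emph{uniformly perfect} if there is $c>0$ such that for all $z \in E$ and $0<r\leq \diam E$ some $z' \in E$ satisfies $cr \leq \rho(z,z') \leq r$.

\begin{lma} \label{holder}
If $E$ is compact and uniformly perfect and $\Phi:E \to Y$ is quasisymmetric, then there are $C_0 \geq 1$ and $\alpha \in (0,1]$ such that, for all $z,z' \in E$,
\begin{equation} \label{biholder}
C_0^{-1}\rho(z,z')^{1/\alpha} \leq \rho_Y\big(\Phi(z),\Phi(z')\big) \leq C_0\, \rho(z,z')^{\alpha}.
\end{equation}
\end{lma}

\begin{proof}
By a theorem of Tukia and V\"ais\"al\"a \cite{TV}, see \cite[Theorem 11.3]{Hei}, on a uniformly perfect space one may take $\eta(t)=C\max\{t^\alpha,t^{1/\alpha}\}$ for some $C \geq 1$ and $\alpha \in (0,1]$. Given $z \neq z'$, choose $z''$ with $\rho(z,z'') \geq \frac12 \diam E$. By compactness, $\rho_Y(\Phi(z),\Phi(z''))$ lies between two positive constants independent of $z$ and $z''$. Now apply the definition of quasisymmetry to $(z,z',z'')$ and to $(z,z'',z')$.
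\end{proof}

As in \cite{BDE}, we handle general domains by passing to ultrametric subsets.

\begin{thm}[Mendel and Naor \cite{MN}] \label{MNthm}
If $X$ is a compact metric space and $0<s<\dimH X$, then $X$ has a compact subset of Hausdorff dimension greater than $s$ which is bi-Lipschitz equivalent to an ultrametric space.
\end{thm}

We also need Frostman's lemma in the following form.

\begin{thm} \label{frostman}
Let $Z$ be a compact metric space with $\mathcal{H}^g(Z)>0$, where either $g(r)=r^s$ with $s>0$, or $Z \subset \R^d$ and $g$ is a doubling gauge function. Then there are a Borel probability measure $\nu$ on $Z$ and a constant $C$ such that $\nu(A) \leq C g(\diam A)$ for all Borel sets $A \subset Z$.
\end{thm}

See \cite{How} or \cite[Theorem 8.17]{Mat} for the first case, and \cite[Section 3.1]{BP} for the second.

\subsection{The set $S$, the measure $\nu$ and the partitions $\mathcal{D}_j$}

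\begin{defn}
Let $g:(0,\infty)\to(0,\infty)$ be non-decreasing and doubling. A \emph{$g$-net} in $X$ consists of a compact set $S \subset X$, a non-atomic Borel probability measure $\nu$ with support $S$, a constant $M \geq 1$, and finite partitions $\mathcal{D}_1, \mathcal{D}_2, \dots$ of $S$ into non-empty compact sets, such that for all $j$:
\begin{itemize}
\item[(N1)] $\mathcal{D}_{j+1}$ refines $\mathcal{D}_j$, and each member of $\mathcal{D}_j$ has diameter at most $2^{-j}$;
\item[(N2)] each subset of $S$ of diameter at most $2^{-j}/M$ meets at most $M$ members of $\mathcal{D}_j$;
\item[(N3)] $\nu(A) \leq M g(2^{-j})$ for all $A \in \mathcal{D}_j$.
\end{itemize}
\end{defn}

The members of $\mathcal{D}_j$ are open in $S$, so they have positive measure. Since $S$ is compact and $\nu$ has no atoms, we also have
\begin{equation} \label{smallcells}
\max_{A \in \mathcal{D}_j} \nu(A) \to 0 \qquad \text{as } j \to \infty.
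\end{equation}

\begin{lma} \label{nets}
The compact metric space $X$ contains a $g$-net in each of the following cases:
\begin{itemize}
\item[(1)] $g(r)=r^s$, where $0<s<\dimH X$;
\item[(2)] $g \equiv 1$ and $X$ is uncountable;
\item[(3)] $X \subset \R^d$ and $g$ is a doubling gauge function with $\mathcal{H}^g(X)>0$.
\end{itemize}
\end{lma}

\begin{proof}
Suppose that a compact set $S \subset X$ carries an ultrametric $\rho'$ with $\rho \leq \rho' \leq M\rho$. Then the partitions of $S$ into closed $\rho'$-balls of radius $2^{-j}$ satisfy (N1) and (N2). Note also that $M$ may always be increased.

In case (1), apply Theorem \ref{frostman} to the subset given by Theorem \ref{MNthm}, and let $S$ be the support of the resulting measure.

In case (2), $X$ has a non-empty perfect subset. In it choose points $x_w$, indexed by the finite binary words, such that $x_{w0}=x_w$ and the numbers $r_w=\rho(x_{w0},x_{w1})$ satisfy $0<r_{w0},r_{w1} \leq r_w/10$. Each $\sigma \in \{0,1\}^\N$ determines a limit point $x_\sigma$. If $w$ is the longest common prefix of $\sigma \neq \sigma'$, then
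\[
\tfrac79 r_w \leq \rho(x_\sigma,x_{\sigma'}) \leq \tfrac{11}{9} r_w.
\]
Let $S$ be the set of the points $x_\sigma$, use the ultrametric $\rho'(x_\sigma,x_{\sigma'})=2r_w$, and let $\nu$ be the image of the fair coin-tossing measure.

In case (3), take a measure from Theorem \ref{frostman}. Only countably many hyperplanes orthogonal to a given coordinate axis have positive measure. We may therefore translate the dyadic grid so that the union of its hyperplanes, over all generations, is null. Restrict the measure to a compact set of positive measure which avoids these hyperplanes, and normalise it. Call the result $\nu$ and its support $S$, and let $\mathcal{D}_j$ consist of the non-empty intersections of $S$ with grid cubes of side $2^{-j}$. Conditions (N1)--(N3) hold for large $M$.
\end{proof}

From now until the end of Section \ref{carpetproof} we fix a $g$-net in $X$, a gauge function $h$ satisfying (\ref{gaugecond}), and a non-empty \emph{compact} set $\mathcal{U} \subset C(X,\R^n)$. Put
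\[
\psi(r) = \inf_{0<t\leq r} \frac{h(t)}{t^n g(t)},
\]
which is non-increasing and tends to infinity as $r \to 0$. For $k \in \N$ put
\[
\theta_k = 2^{-(n+1)k}, \qquad \kappa_k = \frac{\theta_{k+1}}{2\cdot 7^n}, \qquad \Lambda_k = \prod_{i=1}^k \kappa_i^{-1}.
\]
We choose integers $\ell_1<\ell_2<\cdots$ inductively, and write $\mathcal{P}_k = \mathcal{D}_{\ell_k}$, so that for every $k$:
\begin{itemize}
\item[(L1)] $\ell_k > k^2$;
\item[(L2)] $\psi(1/\ell_k) \geq \Lambda_k$;
\item[(L3)] $|u(x)-u(x')| \leq 2^{-k-2}$ whenever $u \in \mathcal{U}$ and $x,x' \in B \in \mathcal{P}_k$;
\item[(L4)] the number $\delta_{k+1}=\max_{B' \in \mathcal{P}_{k+1}} \nu(B')$ satisfies
\[
\delta_{k+1} \sum_{B \in \mathcal{P}_k} \frac{1}{\nu(B)} \leq 2^{-k}\, 7^{-n}\, \theta_k\, \kappa_k^2.
\]
\end{itemize}
It suffices to take each term large enough in turn, by the equicontinuity of $\mathcal{U}$ and by (\ref{smallcells}). By (L4) the families $\mathcal{P}_k$ are pairwise disjoint. The \emph{children} of $B \in \mathcal{P}_k$ are the members of $\mathcal{P}_{k+1}$ contained in $B$. We fix a point $x_B$ in each $B$.

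\subsection{The probability space $(\Omega,\mathbb{P})$, the compact set $K$ and the measure $\mu$}

Our witness is a signed-digit variant of the random labelling of construction intervals used in \cite{FH}. Related random functions appear in \cite{Dou, BDE, Bal}. Let $\Omega$ be the set of all maps
\[
\omega: \bigcup_{k \geq 1} \mathcal{P}_k \to \{-3,-2,\dots,3\}^n,
\]
with the product topology. Let $\mathbb{P}$ be the measure under which the labels $\omega(B)$ are independent and uniformly distributed.

For each $k$, the members of $\mathcal{P}_k$ are disjoint compact subsets of $X$. We can therefore choose continuous functions $\chi_B: X \to [0,1]$, for $B \in \mathcal{P}_k$, with disjoint supports and with $\chi_B=1$ on $B$. Define
\[
\phi_\omega^k = \sum_{i=1}^k 2^{-i} \sum_{B \in \mathcal{P}_i} \omega(B)\chi_B, \qquad \phi_\omega = \lim_{k \to \infty} \phi^k_\omega.
\]
Then $\phi^k_\omega$ takes a constant value $\phi^k_\omega(B)$ on each $B \in \mathcal{P}_k$, and
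\begin{equation} \label{tail}
\|\phi_\omega-\phi_\omega^k\|_\infty \leq 3 \cdot 2^{-k}.
\end{equation}
The map $\omega \mapsto \phi_\omega$ is continuous from the compact space $\Omega$ to $C(X,\R^n)$. Its range $K$ is therefore compact, and the image $\mu$ of $\mathbb{P}$ is a Borel probability measure on $K$.

\subsection{Scaffolds and the sets $E(B,Q)$}

Let $\mathcal{Q}_k$ be the family of closed dyadic cubes of side $2^{-k}$ in $\R^n$, and write each $Q \in \mathcal{Q}_k$ as $y_Q+[0,2^{-k}]^n$. The \emph{children} of $Q$ are the cubes $Q' \in \mathcal{Q}_{k+1}$ with $y_{Q'}=y_Q+2^{-k-1}e$, where $e \in \{0,1\}^n$. We call $e$ the \emph{position} of $Q'$.

\begin{defn}
Let $F \in C(X,\R^n)$ and $k_0 \in \N$. A \emph{scaffold for $F$ from level $k_0$} is a sequence of sets $\mathcal{T}_k \subset \mathcal{P}_k \times \mathcal{Q}_k$, $k \geq k_0$, with $\mathcal{T}_{k_0} \neq \emptyset$, such that for every $k \geq k_0$ and $(B,Q) \in \mathcal{T}_k$:
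\begin{itemize}
\item[(S1)] $\dist\big(y_Q,F(B)\big) \leq 6 \cdot 2^{-k}$;
\item[(S2)] for \emph{every} child $Q'$ of $Q$, the family
\[
\mathcal{C}(B,Q') = \big\{ B' \mid B' \text{ is a child of } B \text{ and } (B',Q') \in \mathcal{T}_{k+1} \big\}
\]
has total $\nu$-measure at least $\kappa_k \nu(B)$.
\end{itemize}
We write $\mathcal{A}_{k_0}$ for the set of all $F$ having a scaffold from level $k_0$.
\end{defn}

Fix a scaffold for $F$ and a pair $(B,Q) \in \mathcal{T}_m$. A \emph{branch} from $(B,Q)$ is a sequence $b=(B_k,Q_k)_{k \geq m}$ which starts at $(B,Q)$ and satisfies $(B_k,Q_k) \in \mathcal{T}_k$, $B_{k+1} \subset B_k$ and $Q_{k+1} \subset Q_k$. Let $\pi(b)$ be the unique point of $\bigcap_k B_k \times Q_k$, and let $E(B,Q)$ be the set of all these points.

\begin{lma} \label{carpet}
The set $E(B,Q)$ is a compact, uniformly perfect subset of $G_F$.
\end{lma}

\begin{proof}
The branches form a compact space in the product topology, and $\pi$ is continuous on it. If $\pi(b)=(x,y)$, then $F(x)=y$ by (S1) and the continuity of $F$.

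Let $k \geq m$. The branches which agree with $b$ up to level $k$ are mapped into $B_k \times Q_k$, a set of diameter $2^{-k}$. By (S2) their images project onto the whole of $Q_k$. So one of these images is at distance between $2^{-k-1}$ and $2^{-k}$ from $\pi(b)$. Since $\diam E(B,Q)=2^{-m}$, the set is uniformly perfect.
\end{proof}

\section{Proofs}

\subsection{A prevalent function has a scaffold}

Fix $f \in C(X,\R^n)$. For $k \in \N$ and $a \in \Z^n$ let
\[
W_k(a) = \big\{ x \in S \mid 2^k f(x) \in a+[0,1)^n \big\}.
\]
We call a pair $(B,a) \in \mathcal{P}_k \times \Z^n$ \emph{heavy} if
\[
\nu\big(B \cap W_k(a)\big) \geq \theta_k\, \nu(B).
\]
This depends on $f$ but not on $\omega$. Each $B \in \mathcal{P}_k$ belongs to at most $\theta_k^{-1}$ heavy pairs. At most $(2^{k+1}\|f\|_\infty+2)^n$ of the sets $W_k(a)$ are non-empty, and this is less than $\theta_k^{-1}$ for large $k$. Hence heavy pairs exist at every sufficiently large level.

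Let $(B,a)$ be a heavy pair of level $k$. The set $W_k(a)$ is the union of the $2^n$ sets $W_{k+1}(2a+e)$ with $e \in \{0,1\}^n$. We can therefore fix $a^+=a^+(B,a) \in 2a+\{0,1\}^n$ with
\[
\nu\big(B \cap W_{k+1}(a^+)\big) \geq 2^{-n}\theta_k\,\nu(B) = 2\theta_{k+1}\,\nu(B).
\]
Let $\mathcal{V}(B,a)$ be the family of children $B'$ of $B$ for which $(B',a^+)$ is heavy. The other children contribute at most $\theta_{k+1}\nu(B)$ to the left hand side above, and so
\begin{equation} \label{heavychildren}
\sum_{B' \in \mathcal{V}(B,a)} \nu(B') \geq \theta_{k+1}\,\nu(B).
\end{equation}
The next lemma says that every label is well represented among these children.

\begin{lma} \label{labels}
For $\mathbb{P}$-almost all $\omega$ there is $k_1$ such that
\begin{equation} \label{alllabels}
\sum_{B' \in \mathcal{V}(B,a),\ \omega(B')=v} \nu(B') \geq \kappa_k\, \nu(B)
\end{equation}
for all $k \geq k_1$, all heavy pairs $(B,a)$ of level $k$, and all $v \in \{-3,\dots,3\}^n$.
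\end{lma}

\begin{proof}
By (\ref{heavychildren}), the sum in (\ref{alllabels}) has mean at least $7^{-n}\theta_{k+1}\nu(B)=2\kappa_k\nu(B)$. By independence, its variance is at most
\[
\sum_{B' \in \mathcal{V}(B,a)} \nu(B')^2 \leq \delta_{k+1}\,\nu(B).
\]
Chebyshev's inequality shows that (\ref{alllabels}) fails with probability at most $\delta_{k+1}/(\kappa_k^2\nu(B))$. Summing over $v$, $a$ and $B$, the probability of some failure at level $k$ is at most
\[
7^n\, \theta_k^{-1}\, \kappa_k^{-2}\, \delta_{k+1} \sum_{B \in \mathcal{P}_k} \frac{1}{\nu(B)} \leq 2^{-k}
\]
by (L4). The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lma} \label{build}
For $\mathbb{P}$-almost all $\omega$ there is $k_0$ such that $f+\phi_\omega+u \in \mathcal{A}_{k_0}$ for all $u \in \mathcal{U}$.
\end{lma}

\begin{proof}
Take $\omega$ and $k_1$ as in Lemma \ref{labels}, and choose $k_0 \geq k_1$ such that a heavy pair of level $k_0$ exists. Neither choice involves $u$.

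Let $u \in \mathcal{U}$ and $F=f+\phi_\omega+u$. For $k \geq k_0$ let $\mathcal{T}_k$ consist of the pairs $(B,Q) \in \mathcal{P}_k \times \mathcal{Q}_k$ for which there is $a \in \Z^n$ such that $(B,a)$ is heavy and
\begin{equation} \label{track}
\big| 2^{-k}a + \phi_\omega^k(B) + u(x_B) - y_Q \big| \leq 2^{-k}.
\end{equation}
Every heavy pair satisfies (\ref{track}) for some $Q$, so $\mathcal{T}_{k_0} \neq \emptyset$.

Let $(B,Q) \in \mathcal{T}_k$ and let $a$ be as above. For any $x \in B \cap W_k(a)$, the definition of $W_k(a)$, together with (\ref{tail}), (L3) and (\ref{track}), gives
\[
|F(x)-y_Q| \leq \big(1+3+\tfrac14+1\big)2^{-k}.
\]
This proves (S1).

For (S2), let $Q'$ be the child of $Q$ in position $e'$, and write $a^+=2a+e$. Consider the vector
\begin{align*}
\xi &= 2^{k+1}\big( y_{Q'} - 2^{-k-1}a^+ - \phi_\omega^k(B) - u(x_B) \big) \\
&= 2^{k+1}\big( y_{Q} - 2^{-k}a - \phi_\omega^k(B) - u(x_B) \big) + e'-e.
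\end{align*}
By (\ref{track}) we have $|\xi| \leq 3$, so there is $v \in \{-3,\dots,3\}^n$ with $|v-\xi| \leq \frac12$. If $B' \in \mathcal{V}(B,a)$ and $\omega(B')=v$, then $(B',a^+)$ is heavy and, by (L3),
\[
\big| 2^{-k-1}a^+ + \phi_\omega^{k+1}(B') + u(x_{B'}) - y_{Q'} \big| \leq 2^{-k-1}|v-\xi| + |u(x_{B'})-u(x_B)| \leq 2^{-k-1}.
\]
Hence all such $B'$ belong to $\mathcal{C}(B,Q')$, and (S2) follows from (\ref{alllabels}).
\end{proof}

It remains to check measurability.

\begin{lma} \label{prevalent}
The set
\[
\mathcal{A} = \bigcup_{k_0 \geq 1}\ \bigcap_{u \in \mathcal{U}} (\mathcal{A}_{k_0}-u)
\]
is a prevalent $F_\sigma$ subset of $C(X,\R^n)$.
\end{lma}

\begin{proof}
We claim that $\mathcal{A}_{k_0}$ is closed. Let $F_i \to F$ uniformly, and let $(\mathcal{T}_k^i)_{k \geq k_0}$ be a scaffold for $F_i$. The $F_i$ are uniformly bounded, so by (S1), for each fixed $k$, the sets $\mathcal{T}_k^i$ all lie in one finite subset of $\mathcal{P}_k \times \mathcal{Q}_k$. Passing to a diagonal subsequence, we may assume that for each $k$ they are eventually equal to some $\mathcal{T}_k$. Then $\mathcal{T}_{k_0} \neq \emptyset$, and (S2) is inherited because it involves only two levels at a time. Condition (S1) passes to the uniform limit. So $F \in \mathcal{A}_{k_0}$, as claimed.

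It follows that $\mathcal{A}$ is an $F_\sigma$ set. For any $f$, Lemma \ref{build} applied to $-f$ gives
\[
\mu\big( C(X,\R^n) \setminus (\mathcal{A}+f) \big) = \mathbb{P}\big( \phi_\omega - f \notin \mathcal{A} \big) = 0. \qedhere
\]
\end{proof}

\subsection{Quasisymmetric images of a graph with a scaffold} \label{carpetproof}

In this section we prove the following deterministic statement.

\begin{lma} \label{key}
If $F$ has a scaffold and $\Phi: G_F \to Y$ is quasisymmetric, then $\mathcal{H}^h(Y)>0$.
\end{lma}

The strategy is the length--volume method of \cite{Pan, Tys, BT}, with curves replaced by `vertical' Cantor sets obtained by selecting one piece in each row, as in \cite{Hak, BHL}. We argue directly instead of quoting the criteria in these papers, because our space need not be doubling and because we need a conclusion for the gauge $h$.

Fix $F$, a scaffold $(\mathcal{T}_k)_{k \geq k_0}$, and $\Phi$ with its function $\eta$. Choose a pair in $\mathcal{T}_{k_0}$. By Lemmas \ref{holder} and \ref{carpet}, the inequalities (\ref{biholder}) hold on the corresponding subset of $G_F$ for some $C_0$ and $\alpha$. Choose $m \geq k_0$ so large that
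\begin{equation} \label{defc}
c := C_0^{-1}2^{-m/\alpha} - C_0\, 2^{-\alpha m^2} \sum_{i=0}^\infty 2^{i-\alpha i^2} > 0,
\end{equation}
and follow any branch from the chosen pair to a pair $(B_*,Q_*) \in \mathcal{T}_m$. Let $\Sigma$ be the set of branches from $(B_*,Q_*)$ and let $E=\pi(\Sigma)=E(B_*,Q_*)$. Then (\ref{biholder}) holds on $E$.

We now construct a random Cantor set in $E$, writing $\mathbf{P}$ for the underlying probability. To each dyadic cube $R \subset Q_*$ we assign a set $B(R)$, beginning with $B(Q_*)=B_*$. Given the assignments at one level, for each cube $R$ of that level and each child $R'$ of $R$ we choose $B(R')$ from $\mathcal{C}(B(R),R')$, independently and with probabilities proportional to $\nu$. Independently of all this, let $\tau_1,\tau_2,\dots$ be independent and uniform in $\{0,1\}^{n-1}$. (If $n=1$, then the $\tau_i$ are absent.)

For $\sigma \in \{0,1\}^\N$ let $R_m=Q_*$, and let $R_{m+i}$ be the child of $R_{m+i-1}$ in position $(\sigma_i,\tau_i)$. Put
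\[
b(\sigma) = \big(B(R_k),R_k\big)_{k \geq m} \in \Sigma, \qquad \gamma(\sigma)=\pi(b(\sigma)), \qquad \Gamma=\gamma\big(\{0,1\}^\N\big).
\]
The map $\gamma$ is continuous. The gaps in $\Gamma$ are so small that $\Phi(\Gamma)$ has positive length, much as for the quasisymmetrically thick sets of \cite{SW}.

\begin{lma} \label{length}
For every outcome of the random choices, and every countable cover $\{U_i\}$ of $\Phi(\Gamma)$, we have $\sum_i \diam U_i \geq c$.
\end{lma}

\begin{proof}
Write $\bar0=00\cdots$ and $\bar1=11\cdots$, and consider the continuous function
\[
D(\sigma) = \rho_Y\big(\Phi(\gamma(\sigma)),\Phi(\gamma(\bar0))\big).
\]
The $\R^n$-coordinates of $\gamma(\bar0)$ and $\gamma(\bar1)$ are at distance $2^{-m}$, so $D(\bar1) \geq C_0^{-1}2^{-m/\alpha}$. If $w$ is a binary word of length $i \geq 0$, then $\gamma(w0\bar1)$ and $\gamma(w1\bar0)$ have the same $\R^n$-coordinate, and their $X$-coordinates lie in the same member of $\mathcal{P}_{m+i}$. By (L1) and (\ref{biholder}),
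\begin{equation} \label{jumps}
|D(w0\bar1)-D(w1\bar0)| \leq C_0\, 2^{-\alpha(m+i)^2} \leq C_0\, 2^{-\alpha m^2-\alpha i^2}.
\end{equation}

Suppose that $t \in (0,D(\bar1))$ is not a value of $D$. We claim that $D(w0\bar1)<t<D(w1\bar0)$ for some word $w$. Suppose not. The empty word satisfies $D(w\bar0)<t<D(w\bar1)$, and whenever a word $w$ has this property, so does one of $w0$ and $w1$. This produces a sequence $\sigma$ all of whose prefixes have the property. By continuity $D(\sigma)=t$, a contradiction.

By the claim, (\ref{jumps}) and (\ref{defc}), the range of $D$ has Lebesgue measure at least $c$. This range is the image of $\Phi(\Gamma)$ under a 1-Lipschitz function, and the lemma follows.
\end{proof}

Next we estimate the probability that $\Gamma$ visits a given part of $E$. For $j \geq \ell_m$, a \emph{block of level $j$} is a non-empty set of the form
\[
\beta = \big\{ (B_k,Q_k)_{k \geq m} \in \Sigma \mid B_j \subset A \text{ and } Q_j=R \big\},
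\]
where $A \in \mathcal{D}_j$ and $R \in \mathcal{Q}_j$. Since $\mathcal{P}_j$ refines $\mathcal{D}_j$, the blocks of level $j$ partition $\Sigma$. These partitions are nested, so any two blocks are disjoint or one contains the other. Also $\pi(\beta) \subset A \times R$, and hence
\begin{equation} \label{blockdiam}
\diam \pi(\beta) \leq 2^{-j}.
\end{equation}
We say that $\beta$ is \emph{visited} if $b(\sigma) \in \beta$ for some $\sigma$, and we define its \emph{weight} by
\[
p(\beta) = 2^{-n(j-m)}\, \mathbf{P}\big(B(R) \subset A\big).
\]

\begin{lma} \label{weights}
The weights of pairwise disjoint blocks have sum at most 1. Moreover, there is a constant $C_1$ such that every block $\beta$ of level $j$ satisfies
\begin{align}
\mathbf{P}(\beta \text{ is visited}) &\leq 2^j p(\beta), \label{visit} \\
p(\beta) &\leq C_1\, 2^{-nj}\, g(2^{-j})\, \psi(1/j). \label{weightbound}
\end{align}
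\end{lma}

\begin{proof}
If $\sigma$ is chosen by fair coin tosses, independently of everything else, then $p(\beta)$ is the probability that $b(\sigma) \in \beta$. This proves the first assertion.

The block $\beta$ is visited exactly when $B(R) \subset A$ and $\tau_1,\dots,\tau_{j-m}$ take the values prescribed by $R$. The probability of this is
\[
2^{-(n-1)(j-m)}\,\mathbf{P}\big(B(R) \subset A\big) = 2^{j-m}p(\beta),
\]
which gives (\ref{visit}).

For (\ref{weightbound}), let $k \geq m$ be such that $\ell_k \leq j<\ell_{k+1}$. By (L1) we have $k+1 \leq j$, so $R$ lies in a cube $\widehat R \in \mathcal{Q}_{k+1}$, and $B(R) \subset B(\widehat R)$. Since $\mathcal{P}_{k+1}$ refines $\mathcal{D}_j$, the events $B(R) \subset A$ and $B(\widehat R) \subset A$ coincide. Consider a possible value $B_{k+1}$ of $B(\widehat R)$, with ancestors $B_*=B_m \supset \dots \supset B_k$. By (S2),
\[
\mathbf{P}\big(B(\widehat R)=B_{k+1}\big) \leq \prod_{i=m}^k \frac{\nu(B_{i+1})}{\kappa_i\,\nu(B_i)} \leq \Lambda_k\, \frac{\nu(B_{k+1})}{\nu(B_*)}.
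\]
Summing over $B_{k+1} \subset A$ and using (N3), we obtain
\[
\mathbf{P}\big(B(R) \subset A\big) \leq \frac{\Lambda_k\, M g(2^{-j})}{\nu(B_*)}.
\]
Finally $\Lambda_k \leq \psi(1/\ell_k) \leq \psi(1/j)$ by (L2). So (\ref{weightbound}) holds with $C_1=2^{nm}M/\nu(B_*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that $\mathcal{H}^h(\Phi(E))=0$, and let $\zeta>0$ be small. Since $h$ is continuous and $\Phi(E)$ is compact, there is a finite cover of $\Phi(E)$ by non-empty relatively open sets $U_i$ whose diameters $r_i$ satisfy
\begin{equation} \label{cheap}
\sum_i h(r_i)<\zeta.
\end{equation}
Let $V_i=\Phi^{-1}(U_i) \subset E$ and $t_i=\diam V_i$. As $E$ has no isolated points, $t_i$ and $r_i$ are positive. Define the integer $j_i$ by
\[
2^{-j_i-1} < Mt_i \leq 2^{-j_i}.
\]
By (\ref{biholder}) we have $t_i \leq (C_0r_i)^\alpha$ and $r_i \leq C_0 2^{-\alpha j_i}$. Hence, if $\zeta$ is small enough, then for all $i$
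\begin{equation} \label{fine}
j_i \geq \ell_m \qquad \text{and} \qquad r_i \leq 1/j_i.
\end{equation}

We first replace the cover by a disjoint family of blocks. Let $\mathcal{B}_i$ be the family of blocks $\beta$ of level $j_i$ for which $\pi(\beta)$ meets $V_i$. The projection of $V_i$ to $S$ meets at most $M$ members of $\mathcal{D}_{j_i}$, by (N2). Its projection to $\R^n$ meets at most $3^n$ members of $\mathcal{Q}_{j_i}$. So $\mathcal{B}_i$ has at most $3^nM$ members.

Given $\beta \in \mathcal{B}_i$, choose $z \in \pi(\beta) \cap V_i$ and then $z'' \in V_i$ with $\rho(z,z'') \geq t_i/3$. By (\ref{blockdiam}), every $z' \in \pi(\beta)$ satisfies
\[
\rho(z,z') \leq 2^{-j_i} < 2Mt_i \leq 6M\rho(z,z'').
\]
Quasisymmetry therefore gives
\begin{equation} \label{imageblock}
\diam \Phi(\pi(\beta)) \leq L r_i, \qquad \text{where } L=2\eta(6M).
\end{equation}
The finite family $\bigcup_i \mathcal{B}_i$ covers $\Sigma$. Let $\mathcal{B}$ consist of its maximal members under inclusion, so that $\mathcal{B}$ is a partition of $\Sigma$. For each $\beta \in \mathcal{B}$ fix an index $i$ with $\beta \in \mathcal{B}_i$, and write $r_\beta=r_i$ and $j_\beta=j_i$. By (\ref{cheap}),
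\begin{equation} \label{cheap2}
\sum_{\beta \in \mathcal{B}} h(r_\beta) \leq 3^nM\zeta.
\end{equation}

For every outcome of the random choices, the sets $\Phi(\pi(\beta))$ with $\beta \in \mathcal{B}$ visited form a cover of $\Phi(\Gamma)$. By Lemma \ref{length} and (\ref{imageblock}), the sum of $Lr_\beta$ over these blocks is at least $c$. Taking expectations and using (\ref{visit}), we obtain
\begin{equation} \label{average}
c \leq L \sum_{\beta \in \mathcal{B}} r_\beta\, 2^{j_\beta}\, p(\beta).
\end{equation}

Put $\varepsilon=\min\{1,c/(2L)\}$. The weights of the blocks in $\mathcal{B}$ have sum at most 1, so the blocks with $r_\beta 2^{j_\beta} \leq \varepsilon$ contribute at most $c/2$ to the right hand side of (\ref{average}). For any other block, writing $r=r_\beta$ and $j=j_\beta$, we have $2^{-j}<r/\varepsilon$. We also have $\psi(1/j) \leq \psi(r)$ by (\ref{fine}). Hence, by (\ref{weightbound}),
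\begin{align*}
r\,2^j p(\beta) &\leq C_1\, r\, 2^{-(n-1)j}\, g(2^{-j})\, \psi(r) \\
&\leq C_1\, \varepsilon^{1-n}\, r^n g(r/\varepsilon)\, \psi(r) \\
&\leq C_2\, r^n g(r)\, \psi(r) \\
&\leq C_2\, h(r).
\end{align*}
Here the constant $C_2$ comes from the doubling property of $g$, and it is independent of $\zeta$ and of the cover. Combining this with (\ref{cheap2}) and (\ref{average}) gives
\[
c/2 \leq 3^n M L\, C_2\, \zeta,
\]
which is false for small $\zeta$. Therefore $\mathcal{H}^h(Y) \geq \mathcal{H}^h(\Phi(E))>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{mainproof}

We begin by combining the two previous sections.

\begin{prop} \label{general}
Suppose that $X$ contains a $g$-net, that $h$ is a gauge function satisfying (\ref{gaugecond}), and that $\mathcal{U} \subset C(X,\R^n)$ is $\sigma$-compact. For a prevalent $f \in C(X,\R^n)$ and all $u \in \mathcal{U}$, every quasisymmetric image of $G_{f+u}$ has positive $\mathcal{H}^h$-measure.
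\end{prop}

\begin{proof}
For compact $\mathcal{U}$, every $f$ in the prevalent set $\mathcal{A}$ of Lemma \ref{prevalent} has this property, by Lemma \ref{key}. The general case follows by taking a countable intersection.
\end{proof}

Let $X$ and $\mathcal{U}$ be as in Theorem \ref{main}, and let $t$ be a rational number with $0<t<\dimH X+n$. If $\dimH X>0$, choose $s \in (0,\dimH X)$ with $t<s+n$. If $\dimH X=0$, put $s=0$. In either case Lemma \ref{nets} provides a $g$-net for $g(r)=r^s$, and $h(r)=r^t$ satisfies (\ref{gaugecond}). By Proposition \ref{general}, a prevalent $f$ satisfies
\[
\dimC G_{f+u} \geq t \qquad \text{for all } u \in \mathcal{U}.
\]
Intersecting these prevalent sets over all such $t$ gives $\dimC G_{f+u} \geq \dimH X+n$. The opposite inequality is (\ref{upper}). \hfill \qed

\subsection{Proof of Theorem \ref{gauge}} \label{gaugeproof}

By Lemma \ref{nets}, $X$ contains a $g$-net. The gauge function
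\[
h_0(r)=\sqrt{h(r)\,r^n g(r)}
\]
also satisfies (\ref{gaugecond}), and $h_0(r)/h(r) \to 0$ as $r \to 0$. By Proposition \ref{general}, for a prevalent $f$ and all $u \in \mathcal{U}$, every quasisymmetric image of $G_{f+u}$ has positive $\mathcal{H}^{h_0}$-measure. Since every set of $\sigma$-finite $\mathcal{H}^h$-measure is $\mathcal{H}^{h_0}$-null, the theorem follows. \hfill \qed

\subsection{Proof of Theorem \ref{horizon}} \label{horizonproof}

By Theorem \ref{main}, a prevalent $f \in C[0,1]^2$ has $\dimC G_f=3$, so it is enough to consider the horizon. Following \cite{FH}, we perturb by functions of the first variable only.

Theorem \ref{main} gives a prevalent Borel set $\mathcal{A} \subset C[0,1]$ whose members all have graphs of conformal dimension 2. Let $\mu$ witness its prevalence. Define $\iota:C[0,1] \to C[0,1]^2$ by $\iota(\phi)(x,y)=\phi(x)$, and let $\mu_2=\mu \circ \iota^{-1}$, which is compactly supported. The map $H$ is continuous, so $H^{-1}(\mathcal{A})$ is a Borel set. For $f \in C[0,1]^2$ we have $H(\iota(\phi)-f)=\phi+H(-f)$, and therefore
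\[
\mu_2\Big( C[0,1]^2 \setminus \big(H^{-1}(\mathcal{A})+f\big) \Big) = \mu\big( \{ \phi \mid \phi+H(-f) \notin \mathcal{A} \} \big) = 0.
\]
Thus $H^{-1}(\mathcal{A})$ is prevalent. \hfill \qed

\begin{thebibliography}{99}

\bibitem{Bal} R. Balka. Dimensions of graphs of prevalent continuous maps, \emph{J. Fractal Geom.}, {\bf 3}, (2016), 407--428.

\bibitem{BDE} R. Balka, U. B. Darji and M. Elekes. Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps, \emph{Adv. Math.}, {\bf 293}, (2016), 221--274.

\bibitem{BH} F. Bayart and Y. Heurteaux. On the Hausdorff dimension of graphs of prevalent continuous functions on compact sets, in \emph{Further Developments in Fractals and Related Fields}, Birkh\"auser, 2013, 25--34.

\bibitem{BHL} I. Binder, H. Hakobyan and W.-B. Li. Conformal dimension of the Brownian graph, arXiv:2309.02350.

\bibitem{BP} C. J. Bishop and Y. Peres. \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

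\bibitem{BT} C. J. Bishop and J. T. Tyson. Locally minimal sets for conformal dimension, \emph{Ann. Acad. Sci. Fenn. Math.}, {\bf 26}, (2001), 361--373.

\bibitem{Chr} J. P. R. Christensen. On sets of Haar measure zero in abelian Polish groups, \emph{Israel J. Math.}, {\bf 13}, (1972), 255--260.

\bibitem{Dou} R. Dougherty. Examples of non-shy sets, \emph{Fund. Math.}, {\bf 144}, (1994), 73--88.

\bibitem{FF} K. J. Falconer and J. M. Fraser. The horizon problem for prevalent surfaces, \emph{Math. Proc. Cambridge Philos. Soc.}, {\bf 151}, (2011), 355--372.

\bibitem{FH} J. M. Fraser and J. T. Hyde. The Hausdorff dimension of graphs of prevalent continuous functions, \emph{Real Anal. Exchange}, {\bf 37}, (2011/12); arXiv:1104.2206.

\bibitem{Hak} H. Hakobyan. Conformal dimension: Cantor sets and Fuglede modulus, \emph{Int. Math. Res. Not.}, (2010), 87--111.

\bibitem{Hei} J. Heinonen. \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

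\bibitem{How} J. D. Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure, \emph{Proc. London Math. Soc.}, {\bf 70}, (1995), 581--604.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.}, {\bf 27}, (1992), 217--238.

\bibitem{MT} J. M. Mackay and J. T. Tyson. \emph{Conformal Dimension: Theory and Application}, University Lecture Series 54, Amer. Math. Soc., 2010.

\bibitem{Mat} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MW} R. D. Mauldin and S. C. Williams. On the Hausdorff dimension of some graphs, \emph{Trans. Amer. Math. Soc.}, {\bf 298}, (1986), 793--803.

\bibitem{McC} M. McClure. The prevalent dimension of graphs, \emph{Real Anal. Exchange}, {\bf 23}, (1997/98), 241--246.

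\bibitem{MN} M. Mendel and A. Naor. Ultrametric subsets with large Hausdorff dimension, \emph{Invent. Math.}, {\bf 192}, (2013), 1--54.

\bibitem{Pan} P. Pansu. Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, {\bf 14}, (1989), 177--212.

\bibitem{Rom} M. Romney. Graphs that are not minimal for conformal dimension, arXiv:2412.15016.

\bibitem{SW} S. G. Staples and L. A. Ward. Quasisymmetrically thick sets, \emph{Ann. Acad. Sci. Fenn. Math.}, {\bf 23}, (1998), 151--168.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a. Quasisymmetric embeddings of metric spaces, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, {\bf 5}, (1980), 97--114.

\bibitem{Tys} J. T. Tyson. Sets of minimal Hausdorff dimension for quasiconformal maps, \emph{Proc. Amer. Math. Soc.}, {\bf 128}, (2000), 3361--3367.

\end{thebibliography}

\end{document}
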